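\documentclass[11pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 400pt, totalheight = 630pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\Lex}{\cat{Lex}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\Sh}{\cat{Sh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\bof}{\mathrm{bof}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\cm}{\mathord{\mid}}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
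\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\pro}{{\widehat{\mathcal C}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\leftmargini=2em
\title{Embedding and duality for exact $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner characterised three kinds of regular and exact $2$-category by embedding them in $2$-toposes. We give one characterisation which is valid for every small class of lex colimits over $\Cat$. When the colimits commute with products, as theirs do, we show that the $2$-topos can be taken to be a presheaf $2$-category, and that evaluation on $\Cat$-valued models is fully faithful. This is a two-dimensional Barr embedding theorem. We then prove three two-dimensional forms of Makkai's duality, which recover an exact $2$-category from its models using filtered colimits together with products, conical limits or flexible limits respectively. It follows that exactness for the surjective-on-objects factorisation implies every exactness notion whose colimits commute with products.
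\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the relation between a regular or exact $2$-category and its models in $\Cat$. For ordinary categories, two theorems describe this relation. Barr~\cite{Barr1971,Barr1986} proved that a small regular category embeds fully, by evaluation, in the category of functors from its models to $\cat{Set}$. Makkai~\cite{Makkai} proved that, for an exact category, the image consists of the functors which preserve products and filtered colimits.

Building on work of Street~\cite{Street} and on the lex colimits of Garner and Lack~\cite{GL}, Bourke and Garner~\cite{BG} defined regularity and exactness of $2$-categories relative to three kernel--quotient systems $\F_\so$, $\F_\bo$ and $\F_\bof$. The quotient maps in $\Cat$ are the functors which are, respectively, surjective on objects, bijective on objects, and bijective on objects and full. The main theorems of~\cite[Section~6]{BG} express the six resulting notions by conditions of effectivity and stability. They are proved one system at a time, and each proof ends with a full embedding in a $2$-category of sheaves.

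We first widen the scope of those theorems and strengthen their conclusion. For \emph{any} small class $\Phi$ of lex-weights, and so for any kernel--quotient system over $\Cat$, Theorem~\ref{thm:char} shows that $\Phi$-exactness amounts to the stable effectivity of four explicit kinds of families of maps. If $\Phi$-lex-colimits commute with products in $\Cat$, as they do for all six notions of~\cite{BG}, the families reduce to four single maps. In that case Theorem~\ref{thm:barr} shows that a small $\Phi$-exact $2$-category embeds fully and exactly in a \emph{presheaf} $2$-category, and that evaluation on its models is fully faithful.

We then determine the image of the evaluation $2$-functor. Besides $\F_\so$- and $\F_\bo$-exactness, we treat the \emph{ff-exactness} of~\cite[Section~7]{BG}, whose quotient maps in $\Cat$ are the surjective equivalences. Theorem~\ref{thm:duality} says that a small $2$-category which is regular in one of these senses is exact in that sense if and only if evaluation identifies it with the $2$-functors from its models to $\Cat$ which preserve filtered colimits and:
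\begin{enumerate}[(i)]
\item products, in the case of $\F_\so$;
\item conical limits, in the case of $\F_\bo$;
\item flexible limits, in the case of ff.
\end{enumerate}
From this we deduce, in Theorem~\ref{thm:implies}, precisely which exactness notions are subsumed by each of these three. In particular, $\F_\so$-exactness implies all six notions of~\cite{BG}. The implication to $\F_\bof$-exactness is not among those obtained there.

There are several earlier extensions of the theorems of Barr and Makkai. Chikhladze~\cite{Chikhladze} gave an enriched embedding theorem, and Lack and Tendas~\cite{LT} enriched versions of both theorems. These concern regular epimorphisms over a base which is itself a regular category, and $\Cat$ is not such a base. Stefanich~\cite{Stefanich} treats $(n,1)$-categories, in which all $2$-cells are invertible. Marqu\`es and Reggio~\cite{MR} prove a variant of the embedding theorem for poset-enriched categories with enough projectives. Closest to our setting is the work of Gambino and Tendas~\cite{GT} on \emph{isoregular} $2$-categories, which are ff-regular. They propose a Barr embedding and a Makkai theorem for these as future work~\cite[Section~7]{GT}, and case~(iii) supplies both.

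Our methods owe much to the one-dimensional theory. The four tests are a counterpart of Kock's postulated colimits~\cite{Kock}, used in~\cite[Section~6]{GL} to describe $\Phi$-exactness over $\cat{Set}$. Covering pro-objects by models is Barr's idea~\cite{Barr1986}; for descent on pro-objects and the use of reduced products, compare~\cite{Makkai,Lurie,Stefanich}. The passage from (i) to (ii) and (iii) adapts Freyd's construction of an initial object from a weakly initial one, of which a homotopical version is found in~\cite{BLV}.

Throughout, $2$-categories and their limits are strict, the theory is finitary, and the axiom of choice is assumed. We do not treat bicategories. For $\F_\bof$ we prove the embedding theorem, but give no description of the image by a class of limits.

Section~\ref{sec:revision} collects the results we need from~\cite{BG,GL,Street}. In Section~\ref{sec:models} we identify sheaves with finitary $2$-functors on models. Section~\ref{sec:elementary} contains the characterisation and embedding theorems, and Section~\ref{sec:duality} the duality theorem. We compare exactness notions in Section~\ref{sec:relationships}, and end with examples in Section~\ref{sec:examples}.

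\section{Revision of two-dimensional exactness}\label{sec:revision}
A $2$-functor is \emph{lex} if it preserves finite weighted limits, and \emph{finitary} if it preserves filtered colimits. A functor will be called \emph{surjective} if it is surjective on objects. A morphism is \emph{full monic} if it is representably injective on objects and fully faithful, and \emph{acute} if it is left orthogonal to all full monics. For small $\C$ we write $Y \colon \C \to \P\C = [\C^\op, \Cat]$ for the Yoneda embedding. A \emph{$2$-topos} is a full sub-$2$-category of some $\P\C$ with a lex reflector. Functor $2$-categories with large domain are formed in a larger universe.

\subsection{Descent}
The \emph{$\F_\so$-kernel} $Kf$ of a map $f \colon A \to B$ in a finitely complete $2$-category has four vertices
\[
K_1 = A, \qquad K_2 = f \cm f, \qquad K_3 = f \cm f \cm f, \qquad K_{2'} = A \times_B A.
\]
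Here $f \cm f$ is the comma object, with projections $d, c \colon K_2 \to K_1$. It is an internal category on $A$, and $K_3$ is its object of composable pairs, with projections $\pi_1, \pi_2$ and composition $\mu$. The identity $2$-cell induces a full monic $j \colon K_{2'} \to K_2$. We write $\K$ for the ordinary category indexing this diagram.

For $V \colon \K^\op \to \Cat$, let $\Desc V$ be the following category. Its objects are pairs $(x \in V_1,\ \theta \colon d^\ast x \to c^\ast x)$ such that $j^\ast \theta$ is an identity and $\pi_2^\ast\theta \circ \pi_1^\ast\theta = \mu^\ast\theta$. Its morphisms $(x,\theta) \to (x',\theta')$ are the $\xi \colon x \to x'$ with $\theta' \circ d^\ast\xi = c^\ast\xi \circ \theta$. This is a finite weighted limit of $V$, and so commutes with filtered colimits. A contravariant $\Cat$-valued $2$-functor $X$ \emph{satisfies descent for $f$} if the canonical functor $XB \to \Desc(X \circ Kf)$ is invertible.

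We call $f$ \emph{effective} if all representables satisfy descent for it, and \emph{stably effective} if all its pullbacks are effective. The effective maps are the effective $\F_\so$-quotient maps of~\cite{BG}. They are preserved by lex cocontinuous $2$-functors, and reflected by lex fully faithful ones. In an $\F_\so$-regular $2$-category, such as a $2$-topos, they are the acute maps and are stable under pullback; in $\Cat$ they are the surjective functors~\cite[Proposition~24, Corollary~25]{BG}. In a $2$-category of the form $[\A, \Cat]$ they are thus the pointwise surjective maps.

A family $(U_k \to U)$ in a small finitely complete $\C$ generates a \emph{sieve}, the pointwise full image $S \rightarrowtail YU$ of its cotuple $\sum_k YU_k \to YU$. A presheaf is a \emph{sheaf} for the family if it is orthogonal to this inclusion. For a single map $f$ this means descent for $f$, because $S$ is the quotient of the kernel of $Yf$. A family is \emph{stably effective} if the representables are sheaves for all its pullbacks.

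\begin{Thm}[{\cite{Street}; \cite[Theorem~32, Proposition~33]{BG}}]\label{thm:street}
Given a pullback-stable collection of families in a small finitely complete $\C$, its sheaves are the same as those for the pretopology it generates, and they are reflective in $\P\C$ with a lex reflector.
\end{Thm}
In particular, stably effective maps in such a $\C$ are closed under composition.

\subsection{Lex colimits}
A \emph{lex-weight} is an object $\phi \in \P\I$, where $\I$ is small and finitely complete. The letter $\Phi$ always denotes a small class of lex-weights. The \emph{$\Phi$-lex-colimits} in a finitely complete $\C$ are the colimits $\phi \star D$ with $\phi \in \Phi$ and $D \colon \I \to \C$ lex, and $\C$ is \emph{$\Phi$-lex-cocomplete} if they exist. We use the notion of $\Phi$-exactness only through the following result.

\begin{Thm}[{\cite[Propositions~2.4, 2.6 and~4.2, Theorem~4.1]{GL}}]\label{thm:gl}
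Let $\C$ be finitely complete and $\Phi$-lex-cocomplete.
\begin{enumerate}[(a)]
\item Every $2$-topos $\T$ is $\Phi$-exact. If $\I$ is small and $D \colon \I \to \T$ is lex, then $(\thg) \star D \colon \P\I \to \T$ is lex.
\item If $\C$ is small, it is $\Phi$-exact if and only if it has a full embedding, preserving finite limits and $\Phi$-lex-colimits, into a $2$-topos; equivalently, into a $\Phi$-exact $2$-category.
\item In general, $\C$ is $\Phi$-exact if and only if all its small full replete sub-$2$-categories closed under finite limits and $\Phi$-lex-colimits are so.
\end{enumerate}
\end{Thm}
For each kernel--quotient system $\F$, both $\F$-regularity and $\F$-exactness are instances of $\Phi$-exactness. The colimits are the quotients of $\F$-kernels and of $\F$-congruences respectively~\cite[Proposition~14]{BG}.

\subsection{Three types of exactness}
A finitely complete $2$-category is \emph{ff-regular} if kernel-pairs of fully faithful maps have fully faithful coequalisers, and fully faithful regular epimorphisms are stable under pullback. By an \emph{ff-congruence} we mean an equivalence relation with fully faithful projections. An ff-regular $2$-category is \emph{ff-exact} if each ff-congruence has a fully faithful coequaliser of which it is the kernel-pair. For uniformity, \emph{ff-kernel} will mean kernel-pair, the \emph{quotient} of an ff-congruence will be its coequaliser, and \emph{ff-quotient map} will mean fully faithful regular epimorphism. We also shorten the prefixes $\F_\so$ and $\F_\bo$ to so and bo.

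For each \emph{type} $t \in \{\so, \bo, \ff\}$ we single out a class of functors and a class of small limits:
\[
\begin{array}{c|l|l}
t & t\text{-surjections} & t\text{-limits} \\ \hline
\so & \text{surjective on objects} & \text{products} \\
\bo & \text{bijective on objects} & \text{conical limits} \\
\ff & \text{surjective equivalences} & \text{products, inserters, equifiers}
\end{array}
\]

\begin{Prop}[\cite{BG}]\label{prop:bg}
Let $t$ be a type.
\begin{enumerate}[(a)]
\item Every $2$-topos is $t$-exact, and the $t$-quotient maps in $\Cat$ are the $t$-surjections.
\item In a $t$-regular $2$-category, each $t$-quotient map $f \colon A \to B$ is stably effective and is the quotient of its $t$-kernel. If $t = \bo$, the diagonal $\delta_f \colon A \to A \times_B A$ is again a $\bo$-quotient map.
\item A $2$-category is $t$-exact if and only if it is $t$-regular and each $t$-congruence is the $t$-kernel of a $t$-quotient map.
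\end{enumerate}
\end{Prop}
\begin{proof}
All references are to~\cite{BG}. For so, see Propositions~11 and~24, Corollary~25 and Theorem~38. For bo, see Propositions~11, 19 and~41, Corollary~20 and Theorem~45. For ff, see Lemma~52, which identifies the ff-quotient maps with the fully faithful effective maps, and Proposition~53.
\end{proof}

A $2$-functor is \emph{$t$-regular} if it is lex and preserves $t$-quotient maps. By (b) and (c), a $t$-regular $2$-functor between $t$-exact $2$-categories preserves quotients of $t$-congruences. Being a $t$-congruence is a finite-limit condition, so it is preserved by lex $2$-functors and reflected by the fully faithful ones among them. A small full sub-$2$-category of a $t$-exact $2$-category, closed under finite limits and quotients of $t$-congruences, is $t$-exact with $t$-regular inclusion. This follows from Theorem~\ref{thm:gl}(b) for so and bo, and from the definitions for ff.

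\begin{Lemma}\label{lem:tlimits}
If $W \colon \A \to \Cat$ is the weight for a $t$-limit, then the $2$-functor $\{W, \thg\} \colon [\A, \Cat] \to \Cat$ is $t$-regular.
\end{Lemma}
\begin{proof}
It preserves limits, and hence fully faithful maps. Products of surjective functors are surjective, and $\mathrm{ob} \colon \Cat \to \cat{Set}$ preserves conical limits. It remains to see that a pointwise surjective equivalence induces a surjective functor on inserters and on equifiers. Given an object of the target, lift its underlying object by surjectivity; the inserted arrow, or the equation, then lifts by full fidelity.
\end{proof}

\section{Sheaves and models}\label{sec:models}
In this section we fix a \emph{regular site}: a small finitely complete $2$-category $\C$ with a class $\J$ of maps, called \emph{covers}, which contains the isomorphisms and is closed under composition and pullback. We write $\Sh(\C)$ for the $2$-topos of presheaves satisfying descent for all covers. The site is \emph{subcanonical} if all covers are effective. A \emph{model} is a lex $2$-functor $\C \to \Cat$ which takes covers to surjective functors. The models span a full sub-$2$-category $\Mod(\C)$ of $\Lex(\C, \Cat)$, closed under products and filtered colimits.

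\subsection{Covering pro-objects by models}
By~\cite{Kelly}, $\Lex(\C, \Cat)$ is complete and cocomplete, its limits and filtered colimits are pointwise, and its underlying category is locally finitely presentable, with the representables as finitely presentable objects. Put $\pro = \Lex(\C, \Cat)^\op$, and regard $\C$ as a full sub-$2$-category of $\pro$, closed under finite limits. For $c \in \C$, the $2$-functor $Q \mapsto \pro(Q, c) = Qc$ takes cofiltered limits to filtered colimits. A model is precisely an object $M \in \pro$ such that every map $M \to b$ lifts through every cover $a \to b$. We have a limit-preserving $2$-functor
\[
\ev \colon \pro \to [\Mod(\C), \Cat], \qquad \ev_Q(M) = \pro(M, Q).
\]
Thus $\ev_c$ is evaluation at $c$ when $c \in \C$, while $\ev_P = \Mod(\C)(P, \thg)$ when $P$ is a model.

Call a map of $\pro$ a \emph{pro-cover} if it is a cofiltered limit of covers in the arrow category. The underlying category of this arrow category is dual to a locally finitely presentable one, whose finitely presentable objects are the arrows of $\C$. Now in a locally finitely presentable category, an object is a filtered colimit of members of a given class of finitely presentable objects if and only if every map into it from a finitely presentable object factors through a member of the class; indeed, this condition makes those members cofinal in its canonical diagram. Consequently, pro-covers are closed under cofiltered limits.

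\begin{Prop}\label{prop:T}
There are an endofunctor $T$ of the underlying category of $\pro$, preserving cofiltered limits, and a natural transformation $\tau \colon T \Rightarrow 1$, such that for every $Q$:
\begin{enumerate}[(a)]
\item $TQ$ is a model;
\item $\ev(\tau_Q)$ is pointwise surjective;
\item $\tau_Q$ is a pro-cover.
\end{enumerate}
\end{Prop}
\begin{proof}
We use the small object argument. Let $Q^+ \to Q$ be the wide pullback of the maps $Q \times_b a \to Q$, taken over all covers $f \colon a \to b$ and all $u \colon Q \to b$. Equivalently, it is the pullback of
\[
\textstyle \prod_f a^{\mathrm{ob}\, Qb} \longrightarrow \prod_f b^{\mathrm{ob}\, Qb}
\]
along the canonical map from $Q$. Since $Q \mapsto \mathrm{ob}\, Qb$ takes cofiltered limits to colimits, the second description shows that $Q \mapsto Q^+$ is a functor preserving cofiltered limits. The same is then true of $TQ = \lim(\cdots \to Q^{++} \to Q^+ \to Q)$. Let $\tau_Q$ be the projection to $Q$.

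A map $TQ \to b$ factors through some stage of the tower, and lifts through any given cover of $b$ at the next stage. This proves (a). A map from a model to $Q$ lifts to $Q^+$, and so by induction to $TQ$. This proves (b).

For (c), let $p \colon P \to Q$ be a pro-cover, $a \to b$ a cover and $u \colon P \to b$ any map. Write $p$ as a cofiltered limit of covers $a_k \to b_k$. Then $u$ factors through some $a_k$, and on passing to a slice of the index category we may suppose that all the $a_k$ lie compatibly over $b$. The map $P \times_b a \to Q$ is the limit of the covers $a_k \times_b a \to a_k \to b_k$, and so is a pro-cover. By iterating this and taking the cofiltered limit of the finite wide pullbacks, we see that $P^+ \to Q$ is a pro-cover. As $1_Q$ is a pro-cover, so is the map to $Q$ from each stage of the tower, and hence so is $\tau_Q$.
\end{proof}

\subsection{Sheaves as finitary $2$-functors}
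Only one vertex of the kernel of $\tau_Q$ is known to be a model. The next lemma shows that this is enough.

\begin{Lemma}\label{lem:bootstrap}
Let $\Ss$ be a class of functors. Suppose that each member of $\Ss$ is isomorphic, as an arrow, to $\Desc \beta$ for some $\beta \colon V \to V'$ in $[\K^\op, \Cat]$ with $\beta_1$ invertible and $\beta_2, \beta_{2'}, \beta_3 \in \Ss$. Then every member of $\Ss$ is invertible.
\end{Lemma}
\begin{proof}
We establish four properties in turn, each for all members of $\Ss$ at once. First, $\Desc\beta$ is faithful because $\beta_1$ is. Second, it is full: a morphism between objects in its image lifts along $\beta_1$, and the lift satisfies the required equation because $\beta_2$ is faithful. Third, it is injective on objects, because $\beta_1$ is so and $\beta_2$ is faithful.

Finally, let $(x', \theta') \in \Desc V'$. Lift $x'$ to $x$ along $\beta_1$, and lift $\theta'$ to $\theta \colon d^\ast x \to c^\ast x$ along the fully faithful $\beta_2$. Then $j^\ast\theta$ is an identity since $\beta_{2'}$ is faithful and injective on objects, and the cocycle equation holds since $\beta_3$ is faithful. So $\Desc\beta$ is surjective.
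\end{proof}

For $X \in \P\C$, define $\tilde X \colon \Lex(\C, \Cat) \to \Cat$ by $\tilde X(Q) = X \star Q$. This is finitary and restricts to $X$ on representables. Every finitary $2$-functor on $\Lex(\C, \Cat)$ arises in this way from its restriction, since each object is a filtered colimit of representables.

\begin{Thm}\label{thm:sheaves}
The assignment $X \mapsto \tilde X|_{\Mod(\C)}$ is a $2$-equivalence from $\Sh(\C)$ to the $2$-category of finitary $2$-functors $\Mod(\C) \to \Cat$.
\end{Thm}
\begin{proof}
For any $F \colon \Mod(\C) \to \Cat$ and $Q \in \pro$, put
\[
F^\sharp(Q) = [\Mod(\C), \Cat](\ev_Q, F).
\]
By the Yoneda lemma, $F^\sharp$ agrees with $F$ on models. Since $\ev$ preserves kernels and pointwise surjective maps are effective, $F^\sharp$ satisfies descent for each $p$ such that $\ev(p)$ is pointwise surjective. This includes the covers and the maps $\tau_Q$. In particular, each $F^\sharp(Q)$ is a category of descent data over the small category $F(TQ)$. So all these categories are locally small, and therefore all are small. Thus $F^\sharp|_\C$ is a sheaf. We show that $F \mapsto F^\sharp|_\C$ is the required inverse.

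Let $X$ be a sheaf. If $p$ is a cofiltered limit of covers $p_k$, then $Kp = \lim Kp_k$. Since $\tilde X$ is finitary and $\Desc$ commutes with filtered colimits, $\tilde X$ satisfies descent for $p$. Consider the canonical $2$-natural map
\[
\eta \colon \tilde X \to (\tilde X|_{\Mod(\C)})^\sharp .
\]
It is invertible at models, and both sides satisfy descent for each $\tau_Q$. Hence $\eta_Q \cong \Desc\beta$, where $\beta$ consists of the components of $\eta$ at the vertices of $K\tau_Q$, and $\beta_1 = \eta_{TQ}$ is invertible. By Lemma~\ref{lem:bootstrap}, $\eta$ is invertible. Restricting to $\C$ gives one of the two required isomorphisms.

Now let $F$ be finitary. Let $\Ss$ consist of the comparison functors
\[
\colim_i F^\sharp(Q_i) \to F^\sharp(Q)
\]
for all cofiltered limits $Q = \lim Q_i$ in $\pro$. Because $T$ preserves such limits, we have $\tau_Q = \lim \tau_{Q_i}$, and so $K\tau_Q = \lim K\tau_{Q_i}$. The displayed functor is therefore isomorphic to $\Desc\beta$, for $\beta$ the comparison $\colim_i F^\sharp K\tau_{Q_i} \to F^\sharp K\tau_Q$. Every component of $\beta$ lies in $\Ss$, and $\beta_1 \colon \colim_i F(TQ_i) \to F(TQ)$ is invertible as $F$ is finitary. By Lemma~\ref{lem:bootstrap}, $F^\sharp$ is finitary. Thus $F^\sharp \cong \tilde X$ for $X = F^\sharp|_\C$, and restricting to models gives the other isomorphism.
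\end{proof}

\begin{Cor}\label{cor:embedding}
If the site is subcanonical, then $\ev \colon \C \to [\Mod(\C), \Cat]$ is fully faithful. So is its restriction $\C \to [\A, \Cat]$, for some small full sub-$2$-category $\A \subseteq \Mod(\C)$.
\end{Cor}
\begin{proof}
The representable $Yz$ is a sheaf and corresponds to $\ev_z$, which proves the first claim. For the second, choose a small full $\B \subseteq \pro$ which contains $\C$, and which contains the vertices of $K\tau_Q$ whenever it contains $Q$. Let $\A$ consist of the models in $\B$. The argument given above for $\eta$ applies to the functors $\pro(Q, z) \to [\A, \Cat](\ev_Q|_\A, \ev_z|_\A)$ with $Q \in \B$, and shows that they are invertible.
\end{proof}

\begin{Prop}\label{prop:cover-so}
If $F \colon \Mod(\C) \to \Cat$ is finitary and preserves products, there is a pointwise surjective $q \colon \ev_c \to F$ with $c \in \C$.
\end{Prop}
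\begin{proof}
Write a model $M$ as a cofiltered limit of objects $c_i$ of $\C$. We saw that $F^\sharp$ is finitary, so $FM = \colim_i F^\sharp(c_i)$. Hence each object of $FM$ is in the image of $q_M$ for some $q \colon \ev_c \to F$. The pairs $(c, q)$ form a small set. If no $q$ were pointwise surjective, we could choose for each pair a model $M_q$ and an object $x_q \in FM_q$ outside the image of $q$. The object $(x_q) \in F(\prod_q M_q)$ would then be in the image of no $q$, a contradiction.
\end{proof}

Any small $t$-regular $2$-category is a regular site, whose covers are the finite composites of $t$-quotient maps. It is subcanonical by Proposition~\ref{prop:bg}(b) and Theorem~\ref{thm:street}. Its models are exactly the $t$-regular $2$-functors to $\Cat$. For bo, this is because a functor $f$ is bijective on objects when $f$ and $\delta_f$ are surjective; for ff, it is because lex $2$-functors preserve fully faithful maps.

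\section{Elementary descriptions and embedding theorems}\label{sec:elementary}
We now turn to an arbitrary $\Phi$. A \emph{resolution} of an object $X$ in an so-regular $2$-category consists of effective maps
\begin{equation}\label{eq:resolution}
p \colon B_0 \to X, \quad B_1 \to B_0 \times_X B_0, \quad B_2 \to p \cm p, \quad B_3 \to B_2 \times_{p \cm p} B_2 .
\end{equation}
Given also $\kappa \colon X \to Z$, put $q = \kappa p$. Composing with the evident comparisons gives four maps, the \emph{tests} of $\kappa$:
\begin{equation}\label{eq:tests}
q \colon B_0 \to Z, \quad B_1 \to B_0 \times_Z B_0, \quad B_2 \to q \cm q, \quad B_3 \to B_2 \times_{q \cm q} B_2 .
\end{equation}

\begin{Lemma}\label{lem:tests}
The map $\kappa$ is invertible if and only if its four tests are effective.
\end{Lemma}
\begin{proof}
If $\kappa$ is invertible, then~\eqref{eq:tests} is isomorphic to~\eqref{eq:resolution}. For the converse, pass to a small full sub-$2$-category which contains the data and is closed under finite limits and quotients of so-kernels. It is so-regular, and its models jointly reflect isomorphisms by Corollary~\ref{cor:embedding}. We may therefore work in $\Cat$.

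The first test makes $\kappa$ surjective. If $\kappa pb = \kappa pb'$, then $(b, b')$ comes from $B_1$ by the second test, and so $pb = pb'$. Any arrow $\kappa pb \to \kappa pb'$ comes from $B_2$ by the third test, and so from an arrow $pb \to pb'$. Lastly, suppose that $g, g' \colon pb \to pb'$ satisfy $\kappa g = \kappa g'$, and lift them to objects $y, y'$ of $B_2$. Then $(y, y')$ comes from $B_3$ by the fourth test, and so $g = g'$. As $p$ is surjective, $\kappa$ is bijective on objects and fully faithful.
\end{proof}

A \emph{presentation} of a lex-weight $\phi \in \P\I$ is a resolution of $\phi$ whose four objects are sums of representables. One always exists, since every presheaf receives a pointwise surjective map from such a sum. Fix a presentation of each $\phi \in \Phi$.

Let $\C$ be small, finitely complete and $\Phi$-lex-cocomplete, and let $D \colon \I \to \C$ be lex. The lex cocontinuous $2$-functor $(\thg) \star YD \colon \P\I \to \P\C$ carries the presentation of $\phi$ to a resolution of $\phi \star YD$ by sums of representables. Consider the tests of the comparison map
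\begin{equation}\label{eq:kappa}
\kappa \colon \phi \star YD \to Y(\phi \star D).
\end{equation}
Their codomains are again sums of representables. For instance, if $q$ has components $q_a \colon Di_a \to \phi \star D$, then $q \cm q = \sum_{a,b} Y(q_a \cm q_b)$, and the two pullbacks decompose in the same way. Each test is therefore a sum of cotuples of families in $\C$, with one family for each summand of its codomain. We call these the \emph{test families} of the colimit $\phi \star D$.

\begin{Thm}\label{thm:char}
Let $\Phi$ be any small class of lex-weights. A small, finitely complete and $\Phi$-lex-cocomplete $2$-category $\C$ is $\Phi$-exact if and only if the test families of all its $\Phi$-lex-colimits are stably effective.
\end{Thm}
\begin{proof}
Suppose that $\C$ is $\Phi$-exact, and embed it by $H \colon \C \to \T$ in a $2$-topos as in Theorem~\ref{thm:gl}(b). The $2$-functor $L = (\thg) \star H \colon \P\C \to \T$ is lex and cocontinuous, and inverts each map~\eqref{eq:kappa}. So it takes the tests to effective maps, by Lemma~\ref{lem:tests}. The cotuple of any pullback of a test family is a pullback of a test, and is therefore also taken to an effective map. If $m$ is the inclusion of the corresponding sieve, then $Lm$ is a full monic through which an acute map factors, and so is invertible. Each representable $Yz \cong \T(H\thg, Hz)$ is in the image of the right adjoint of $L$, and hence is orthogonal to $m$.

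Conversely, suppose that the test families are stably effective. Apply Theorem~\ref{thm:street} to the collection of their pullbacks, obtaining a lex reflector $L \colon \P\C \to \T$. The representables lie in $\T$, so $LY$ is lex and fully faithful. As $L$ inverts the sieve of each test family, it takes the cotuple to an acute map. Sums of acute maps are acute, so $L$ takes the tests of~\eqref{eq:kappa} to effective maps. By Lemma~\ref{lem:tests}, $L\kappa$ is invertible. Thus $LY$ preserves $\Phi$-lex-colimits, and $\C$ is $\Phi$-exact by Theorem~\ref{thm:gl}(b).
\end{proof}

\begin{Rk}
The condition that $\C(\thg, z)$ be a sheaf for a family mentions only $z$ and finite limits of members of the family. It therefore makes sense for large $\C$, and can be checked in small full sub-$2$-categories closed under finite limits and $\Phi$-lex-colimits. By Theorem~\ref{thm:gl}(c), Theorem~\ref{thm:char} holds for large $\C$ too.
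\end{Rk}

We say that $\Phi$ \emph{commutes with $t$-limits} if $\phi \star (\thg) \colon \Lex(\I, \Cat) \to \Cat$ preserves $t$-limits for each $\phi \in \Phi$. The six classes for regularity and exactness relative to $\F_\so$, $\F_\bo$ and $\F_\bof$ commute with products. Indeed, for each of these systems, the quotient in $\Cat$ of a congruence is characterised as a quotient map having that congruence as its kernel~\cite[Section~5]{BG}, and each of the three classes of quotient maps is closed under products.

\begin{Lemma}\label{lem:single}
If $\Phi$ commutes with products, each $\phi \in \Phi$ has a presentation whose four objects are representable.
\end{Lemma}
\begin{proof}
Make $\I$ a regular site with the isomorphisms as covers, so that $\Mod(\I) = \Lex(\I, \Cat)$. Consider those $X \in \P\I$ for which $\tilde X$ preserves products. They include $\phi$ and the representables, and they are closed under finite limits by Theorem~\ref{thm:gl}(a). For each of them, Proposition~\ref{prop:cover-so} gives a pointwise surjective $\ev_i \to \tilde X$, which restricts on representables to a pointwise surjective $Yi \to X$. Now choose the four maps~\eqref{eq:resolution} in succession.
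\end{proof}

For such a presentation, the test families of a colimit are four single maps of $\C$, of the form~\eqref{eq:tests}; we call them its \emph{test maps}. Write $\Mod_\Phi(\C)$ for the $2$-category of lex $2$-functors $\C \to \Cat$ preserving $\Phi$-lex-colimits.

\begin{Thm}\label{thm:barr}
Let $\Phi$ commute with products. For a small, finitely complete and $\Phi$-lex-cocomplete $2$-category $\C$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\C$ is $\Phi$-exact;
\item the four test maps of each $\Phi$-lex-colimit are stably effective;
\item evaluation $\C \to [\Mod_\Phi(\C), \Cat]$ is fully faithful;
\item $\C$ has a full embedding, preserving finite limits and $\Phi$-lex-colimits, into $[\A, \Cat]$ for some small $2$-category $\A$.
\end{enumerate}
\end{Thm}
\begin{proof}
We have (a) $\Leftrightarrow$ (b) by Theorem~\ref{thm:char}, and (d) $\Rightarrow$ (a) by Theorem~\ref{thm:gl}(b). Make $\C$ a regular site whose covers are the isomorphisms and the finite composites of pullbacks of test maps. A lex $M \colon \C \to \Cat$ preserves $\phi \star D$ just when the lex cocontinuous $(\thg) \star M$ inverts~\eqref{eq:kappa}. By Lemma~\ref{lem:tests}, this holds just when $M$ takes the four test maps to surjective functors. Hence $\Mod(\C) = \Mod_\Phi(\C)$.

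If (b) holds, the site is subcanonical by Theorem~\ref{thm:street}. Corollary~\ref{cor:embedding} then gives (c), and also (d), since limits and colimits in $[\A, \Cat]$ are pointwise. Finally, evaluation takes covers to pointwise surjective, hence effective, maps. If (c) holds, it reflects effective maps, and (b) follows.
\end{proof}

\section{Duality}\label{sec:duality}
In this section $\C$ is a small $t$-regular $2$-category, made into a site as at the end of Section~\ref{sec:models}. Its models are the $t$-regular $2$-functors to $\Cat$, and by Lemma~\ref{lem:tlimits} they are closed under pointwise $t$-limits. Let
\[
\E_t(\C) \subseteq [\Mod(\C), \Cat]
\]
be the full sub-$2$-category of finitary $2$-functors which preserve $t$-limits. It is closed under finite limits and, by Lemma~\ref{lem:tlimits} again, under quotients of $t$-congruences. It contains each $\ev_c$, and in view of Corollary~\ref{cor:embedding} we write $c$ for $\ev_c$.

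Flexible limits are generated by ff-limits and splittings of idempotents~\cite{BKPS}. The latter exist in $\Mod(\C)$ and are absolute, so $\E_\ff(\C)$ consists equally of the finitary $2$-functors preserving flexible limits.

The main step towards duality is the following.

\begin{Prop}\label{prop:cover}
For each $F \in \E_t(\C)$, there is a pointwise $t$-surjection from an object of $\C$ to $F$.
\end{Prop}

For $t = \so$ this is Proposition~\ref{prop:cover-so}. In the other two cases we start from the pointwise surjective $q \colon c \to F$ given by that proposition, and improve it. The idea is to find a substitute for a section of $q$, and then to cut $c$ down to the fixed points of the resulting idempotent.

Let $P = Tc$, and let $r = \ev(\tau_c) \colon \ev_P \to c$. Write $\tau_c$ as a cofiltered limit of covers, and pull each of these back to $c$. After reindexing, this expresses $r$ as the limit of covers $r_i \colon c_i \to c$ over a directed poset, with maps $c_j \to c_i$ for $j \geqslant i$. Each $r_i$ is a pointwise $t$-surjection.

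Call $e \colon \ev_P \to c$ \emph{admissible} if $qe = qr$. Let $x \in FP$ correspond to $qr$ under the Yoneda lemma. The admissible maps then correspond to the objects of $Pc$ which $q_P$ sends to $x$, and so form a small set. We shall use two facts about them.
\begin{enumerate}
\item[(A)] Let $l \colon L \to P$ be a map in $\Mod(\C)$, and let $x' \in FL$ satisfy $Fl(x') = x$. Choose $y \in Lc$ with $q_L(y) = x'$. Then $u \mapsto (ul)_c(y)$ defines an admissible map.
\item[(B)] For all large $i$, a given admissible $e$ is induced by compatible maps $e_i \colon c_i \to c$ of $\C$ with $qe_i = qr_i$.
\end{enumerate}
The first holds by naturality of $q$. The second holds because $Pc = \colim_i \C(c_i, c)$ and $FP = \colim_i F^\sharp(c_i)$.

\subsection{Bijections on objects}
\begin{proof}[Proof of Proposition~\ref{prop:cover} for $t = \bo$]
We claim that some admissible $e$ satisfies
\begin{equation}\label{eq:bo}
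qr(u) = qr(v) \ \Longrightarrow\ e(u) = e(v)
\end{equation}
for all pairs of maps $u, v \colon P \to M$ in $\Mod(\C)$. If not, choose a counterexample $u_e, v_e \colon P \to M_e$ for each admissible $e$, and let $l \colon L \to P$ be the joint equaliser of all these pairs. We have $Fu_e(x) = Fv_e(x)$ for all $e$, and $F$ preserves conical limits, so $x$ lifts to $FL$. The admissible $e$ given by (A) satisfies $e(u_e) = e(v_e)$, since $u_e l = v_e l$. This contradiction proves the claim.

Take such an $e$, and choose $e_i$ as in (B). Every $r_j$ is pointwise bijective on objects, and hence so is the projection $\ev_P \to c_i$. Thus~\eqref{eq:bo} holds for $e_i$ and $r_i$ on the objects of each $Mc_i$. Let $z \to c_i$ be the equaliser of $e_i$ and $r_i$ in $\C$. We show that the restriction of $qr_i$ to $z$ is pointwise bijective on objects.

If $a, a' \in Mz$ have $qr_i a = qr_i a'$, then $r_i a = e_i a = e_i a' = r_i a'$, and so $a = a'$. Any object of $FM$ is of the form $qr_i a$ with $a \in Mc_i$. Choose $a'$ with $r_i a' = e_i a$. Then $qr_i a' = qe_i a = qr_i a$, so that $e_i a' = e_i a = r_i a'$. Hence $a'$ lies in $Mz$, and it maps to the given object.
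\end{proof}

\subsection{Surjective equivalences}
Here the passage from $\ev_P$ to some $c_i$ requires a compactness argument.

\begin{Lemma}\label{lem:compact}
Let $(X_i)$ be an inverse system over a directed poset with least element $0$, and let $w \colon Z \to X_0$ be a map, where $Z$ and the $X_i$ are finitary product-preserving $2$-functors $\Mod(\C) \to \Cat$. Suppose that, at every model, each object in the image of $\lim X_i \to X_0$ is in the image of $w$. Then the same is true of $X_i \to X_0$ for all large $i$.
\end{Lemma}
\begin{proof}
If the conclusion holds for one $i$, it holds for all larger ones. So suppose that for each $i$ there are a model $M_i$ and an object $x_i \in X_i M_i$ whose image $\bar x_i \in X_0 M_i$ is not in the image of $w$. Put $N_i = \prod_{j \geqslant i} M_j$, and let $N$ be the colimit of the $N_i$ along the projections.

The images of the $x_j$ for $j \geqslant i$ form an object of $X_i N_i$, and hence give one of $X_i N$. These objects are compatible as $i$ varies. By hypothesis, their common image in $X_0 N$ lifts to $ZN$. Since $Z$ and $X_0$ are finitary, there is some $i$ for which $(\bar x_j)_{j \geqslant i} \in X_0 N_i$ lifts to $ZN_i$. Projecting to $M_i$ gives a lift of $\bar x_i$, a contradiction.
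\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover} for $t = \ff$]
For maps $e, r \colon U \to c$ in $[\Mod(\C), \Cat]$ with $qe = qr$, consider the following conditions, each required at every model $M$:
\begin{enumerate}[(i)]
\item for $a, a' \in UM$ and $g \colon qra \to qra'$, there is $h \colon ea \to ea'$ with $qh = g$;
\item if parallel arrows $\alpha, \alpha'$ of $UM$ satisfy $qr\alpha = qr\alpha'$, then $e\alpha = e\alpha'$.
\end{enumerate}

We first show that some admissible $e$ satisfies both, with $U = \ev_P$. Suppose not. For each admissible $e$ failing (i), choose a counterexample, consisting of $u_e, v_e \colon P \to M_e$ and $g_e \colon Fu_e(x) \to Fv_e(x)$. For each other admissible $e$, choose a counterexample to (ii), consisting of parallel $2$-cells $\alpha_e, \alpha'_e$ between maps $P \to M_e$, with $(F\alpha_e)_x = (F\alpha'_e)_x$. Let $l \colon L \to P$ be universal among maps equipped with $2$-cells $\sigma_e \colon u_e l \Rightarrow v_e l$ for the $e$ of the first kind, and satisfying $\alpha_e l = \alpha'_e l$ for those of the second. This limit is built from products, an inserter and an equifier, so it exists in $\Mod(\C)$ and is preserved by $F$. Hence there is $x' \in FL$ with $Fl(x') = x$ and $(F\sigma_e)_{x'} = g_e$ for all $e$ of the first kind.

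Let $y$ and $e$ be obtained from $x'$ by (A). If $e$ is of the first kind, the component of $(\sigma_e)_c$ at $y$ is an arrow $h \colon e(u_e) \to e(v_e)$, and $qh = (F\sigma_e)_{x'} = g_e$ by $2$-naturality of $q$. If $e$ is of the second kind, then $e(\alpha_e) = e(\alpha'_e)$ because $\alpha_e l = \alpha'_e l$. In either case we contradict the choice of counterexample.

Next we pass to a finite stage. Fix an admissible $e$ satisfying (i) and (ii). By (B), after discarding some indices, we may suppose that there is a least index $0$ and that $e_i$ is defined for all $i$. Apply Lemma~\ref{lem:compact} to $X_i = qr_i \cm qr_i$ and the map
\[
w \colon e_0 \cm e_0 \to qe_0 \cm qe_0 = X_0, \qquad (a, a', h) \mapsto (a, a', qh).
\]
Its hypothesis is (i) for $(e, r)$, and its conclusion is (i) for $(e_i, r_i)$ with $i$ large. Apply it again, with $X_i$ the object of parallel pairs of arrows of $c_i$ identified by $qr_i$, and $Z \subseteq X_0$ the full subobject of pairs identified also by $e_0$. These are finite limits of objects of $\E_\ff(\C)$, and we obtain (ii) for large $i$. Fix an $i$ for which both conditions hold, and from now on write $e, r \colon c' \to c$ for $e_i, r_i$.

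Let $z \in \C$ be the iso-inserter of $e$ and $r$. An object of $Mz$ is a pair $(a, \xi)$ with $a \in Mc'$ and $\xi \colon ea \cong ra$, and a morphism $(a,\xi) \to (a',\xi')$ is an $\alpha \colon a \to a'$ with $r\alpha \circ \xi = \xi' \circ e\alpha$. Let $S \subseteq z$ be the full subobject on which $q\xi$ is the identity of $qea = qra$. It is an equifier, and so lies in $\E_\ff(\C)$. We claim that
\[
\pi \colon S \to F, \qquad (a, \xi) \mapsto qra
\]
is a pointwise surjective equivalence. Recall that $r$ is one.

To see that $\pi$ is faithful, let $\alpha, \alpha'$ be parallel in $SM$ with $qr\alpha = qr\alpha'$. Then $e\alpha = e\alpha'$ by (ii), so $r\alpha = r\alpha'$, and so $\alpha = \alpha'$.

To see that it is full, let $g \colon \pi(a, \xi) \to \pi(a', \xi')$, and take $h$ as in (i). Define $\beta, \alpha \colon a \to a'$ by
\[
r\beta = \xi' \circ h \circ \xi^{-1} \qquad \text{and} \qquad r\alpha = \xi' \circ e\beta \circ \xi^{-1}.
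\]
Then $qr\beta = g$ and $qr\alpha = qe\beta = qr\beta$. By (ii), $e\alpha = e\beta$, so $\alpha$ is a morphism of $SM$, and $\pi\alpha = g$.

To see that it is surjective, write a given object of $FM$ as $qra_0$. Choose $a_1$ and $a_2$ with $ra_1 = ea_0$ and $ra_2 = ea_1$; then $qra_0 = qra_1 = qra_2$. By (i), there are arrows $ea_1 \to ea_0$ and $ea_0 \to ea_1$ which $q$ sends to the identity. They are of the form $r\alpha$ and $r\alpha'$, for $\alpha \colon a_2 \to a_1$ and $\alpha' \colon a_1 \to a_2$. Since $qr$ sends $\alpha\alpha'$ and $\alpha'\alpha$ to identities, so does $e$, by (ii). Thus $e\alpha \colon ea_2 \to ea_1 = ra_2$ is invertible, and $qe\alpha = qr\alpha = 1$. So $(a_2, e\alpha)$ is an object of $SM$ over the given one. This proves the claim.

It remains to replace $S$ by an object of $\C$. Suppose first that $F$ has a full monic $m \colon F \to b$ with $b \in \C$. Then $mq$ is a map of $\C$, and $S$ is equally the equifier of $mq\xi$ and the identity; so $S$ lies in $\C$ and we are done. For general $F$, this special case applies to $S \subseteq z$, and gives a pointwise surjective equivalence from an object of $\C$ to $S$. We compose it with $\pi$.
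\end{proof}

\subsection{The duality theorem}
\begin{Thm}\label{thm:duality}
Let $t \in \{\so, \bo, \ff\}$ and let $\C$ be a small $t$-regular $2$-category.
\begin{enumerate}[(a)]
\item $\E_t(\C)$ is the closure of $\C$ in $[\Mod(\C), \Cat]$ under finite limits and quotients of $t$-congruences. It is essentially small and $t$-exact, and $\ev \colon \C \to \E_t(\C)$ is $t$-regular and fully faithful.
\item $\ev \colon \C \to \E_t(\C)$ is a $2$-equivalence if and only if $\C$ is $t$-exact.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\D$ be the closure; we know that $\D \subseteq \E_t(\C)$. Given $F \in \E_t(\C)$, take a pointwise $t$-surjection $q \colon c \to F$ by Proposition~\ref{prop:cover}. Then $F$ is the quotient of the $t$-kernel of $q$, whose vertices are finite limits of $c$, $q \cm q$ and $c \times_F c$. So $F \in \D$ as soon as $q \cm q$ and $c \times_F c$ are in $\D$. Both of these lie in $\E_t(\C)$, and we proceed in three stages.

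If there is a full monic $m \colon F \to b$ with $b \in \C$, then $q \cm q \cong mq \cm mq$ and $c \times_F c \cong c \times_b c$ lie in $\C$, and so $F \in \D$. If there is a pointwise faithful $m \colon F \to b$ with $b \in \C$, then both maps in
\[
c \times_F c \longrightarrow q \cm q \longrightarrow mq \cm mq
\]
are full monic. The first stage applies to their domains, and so $F \in \D$. For arbitrary $F$, the objects $q \cm q$ and $c \times_F c$ have pointwise faithful maps to $c \times c$. The second stage applies to them, and so $F \in \D$.

By Theorem~\ref{thm:sheaves}, the finitary $2$-functors on $\Mod(\C)$ form a $2$-topos, in which finite limits and all colimits are pointwise. Thus $\E_t(\C)$ is the closure in a $2$-topos of a small set of objects under finite limits and quotients of $t$-congruences, and so is essentially small and $t$-exact. Its $t$-quotient maps are the pointwise $t$-surjections, so $\ev$ is $t$-regular. It is fully faithful by Corollary~\ref{cor:embedding}. This proves (a), and with it the ``only if'' part of (b).

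Suppose that $\C$ is $t$-exact. Each $t$-congruence in $\C$ is then the $t$-kernel of a $t$-quotient map $f$ of $\C$. As $\ev(f)$ is a pointwise $t$-surjection, it is also the quotient of this congruence in $[\Mod(\C), \Cat]$. So $\C$ is already closed under the operations in (a), and $\ev$ is a $2$-equivalence.
\end{proof}

\begin{Cor}\label{cor:completion}
Let $\C$ be small and $t$-regular, and let $\D$ be small and $t$-exact.
\begin{enumerate}[(a)]
\item The category of $t$-regular $2$-functors $\C \to \D$ is equivalent to that of finitary $2$-functors $\Mod(\D) \to \Mod(\C)$ preserving $t$-limits.
\item Restriction along $\ev$ is an equivalence between the categories of $t$-regular $2$-functors $\E_t(\C) \to \D$ and $\C \to \D$. Thus $\E_t(\C)$ is the $t$-exact completion of the $t$-regular $\C$.
\end{enumerate}
\end{Cor}
\begin{proof}
Identify $\D$ with $\E_t(\D)$. Both categories in (a) then consist of the $2$-functors $\C \times \Mod(\D) \to \Cat$ which are models in the first variable, and preserve filtered colimits and $t$-limits in the second.

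By (a), it suffices for (b) that restriction $\Mod(\E_t(\C)) \to \Mod(\C)$ be a $2$-equivalence. It has a section, which takes $M$ to $F \mapsto FM$. If $N$ is a model of $\E_t(\C)$ with restriction $M$, then Theorem~\ref{thm:sheaves} and the action of $N$ on hom-categories give
\[
FM \cong F^\sharp|_\C \star M \longrightarrow NF,
\]
$2$-naturally in $F$ and $N$. This is invertible for $F \in \C$, and both sides preserve finite limits and quotients of $t$-congruences in $F$. By Theorem~\ref{thm:duality}(a) it is always invertible, so the section is an inverse.
\end{proof}

\section{Relationships between exactness notions}\label{sec:relationships}
Duality reduces the comparison of exactness notions to a calculation in $\Cat$.

\begin{Thm}\label{thm:implies}
For a type $t$ and a small class of lex-weights $\Phi$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Phi$ commutes with $t$-limits;
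\item every $t$-exact $2$-category is $\Phi$-exact, and every $t$-regular $2$-functor between $t$-exact $2$-categories preserves $\Phi$-lex-colimits.
\end{enumerate}
\end{Thm}
\begin{proof}
If (b) holds, the $2$-functors $\{W, \thg\}$ of Lemma~\ref{lem:tlimits} preserve $\Phi$-lex-colimits, and this is (a).

Assume (a), and first let $\C$ be small and $t$-exact, so that $\C \simeq \E_t(\C)$. A lex $D \colon \I \to \E_t(\C)$ transposes to a finitary $2$-functor $\Mod(\C) \to \Lex(\I, \Cat)$ preserving $t$-limits. Its composite with $\phi \star (\thg)$ is the pointwise colimit $\phi \star D$, which therefore lies in $\E_t(\C)$. So $\C$ is closed under finite limits and $\Phi$-lex-colimits in the $2$-topos of Theorem~\ref{thm:sheaves}, and is $\Phi$-exact. A $t$-regular $\C \to \D$ between small $t$-exact $2$-categories corresponds to precomposition with $\Mod(\D) \to \Mod(\C)$, and so preserves these pointwise colimits.

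An arbitrary $t$-exact $\C$ is the directed union of its small full sub-$2$-categories closed under finite limits and quotients of $t$-congruences, and every small set of objects lies in one of them. These are $\Phi$-exact, and the inclusions between them preserve $\Phi$-lex-colimits. Hence $\C$ has $\Phi$-lex-colimits, computed in any of them containing the diagram, and is $\Phi$-exact by Theorem~\ref{thm:gl}(b) and~(c). The statement about $2$-functors follows by restricting to such sub-$2$-categories.
\end{proof}

\begin{Cor}\label{cor:bof}
An $\F_\so$-exact $2$-category is $\Phi$-exact for every $\Phi$ which commutes with products. In particular, it is $\F_\bof$-exact. \qed
\end{Cor}

Since the class for $\F_\so$-exactness itself commutes with products, this is the strongest exactness notion to which Theorem~\ref{thm:barr} applies. For comparison, \cite[Propositions~53 and~54]{BG} show that an $\F_\so$-exact $2$-category is $\F_\bo$-exact and $\F_\bof$-regular. The $\F_\bof$-exactness of internal categories in a Barr-exact category is proved separately in~\cite[Proposition~63]{BG}; it now follows from their $\F_\so$-exactness.

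\section{Examples}\label{sec:examples}

\subsection{The tests for $\F_\bo$-regularity}
Here $\I$ is the free finitely complete $2$-category on an arrow $u \colon A \to B$, and $\phi$ is the middle object in the pointwise (bijective on objects, fully faithful) factorisation of $Yu$. It has a presentation by $YA$, $YA$, $Y(u \cm u)$ and $Y(u \cm u)$. If $f$ is the quotient of the bo-kernel of a map $g$, the test maps are therefore
\[
f, \qquad \delta_f, \qquad \eta \colon g \cm g \to f \cm f, \qquad \delta_\eta .
\]
Since $g$ factors through $f$ compatibly with the codescent $2$-cell, $\eta$ is full monic. So $\delta_\eta$ is invertible, and $\eta$ is effective just when it is invertible. Theorem~\ref{thm:barr} thus says that $\F_\bo$-regularity amounts to the effectivity of bo-kernels, together with the stable effectivity of each such $f$ and $\delta_f$. The condition on diagonals found in~\cite[Theorem~43]{BG} corresponds to the second test.

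\subsection{Locally discrete $2$-categories}
A small regular category $\C$ is $\F_\so$-regular as a locally discrete $2$-category~\cite[Proposition~55]{BG}. A lex $2$-functor on it preserves the isomorphisms $A \cong A^{\mathbf 2}$, and so takes discrete values. The models are thus the regular functors to $\cat{Set}$, and Corollary~\ref{cor:embedding} specialises to Barr's theorem. By Makkai's theorem, $\E_\so(\C)$ is the $2$-category of internal categories in the ordinary exact completion of the regular category $\C$. Corollary~\ref{cor:completion} identifies this as the $\F_\so$-exact completion of $\C$.

\subsection{Isoregular $2$-categories}
A finitely complete $2$-category is \emph{isoregular} in the sense of~\cite{GT} if every kernel-pair with fully faithful projections has a fully faithful coequaliser, and fully faithful regular epimorphisms are stable under pullback. This lies between ff-regularity and ff-exactness, and the structure-preserving $2$-functors are the ff-regular ones. Theorem~\ref{thm:duality} therefore gives:

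\begin{Cor}
For a small isoregular $2$-category $\C$, evaluation $\C \to [\Mod(\C), \Cat]$ is fully faithful. Its essential image consists of all the $2$-functors preserving flexible limits and filtered colimits if and only if $\C$ is ff-exact. \qed
\end{Cor}

\subsection{Finite coproducts}
The hypothesis on products cannot be omitted from Theorem~\ref{thm:barr}, for a reason familiar from dimension one. Let $\Phi$ be the class for finite coproducts. The internal categories in sheaves on the Cantor space form a $2$-topos~\cite[\S 8.1]{BG}. Let $\C$ be a small full sub-$2$-category of it, closed under finite limits and finite coproducts. Then $\C$ is $\Phi$-exact, and its maps $1 \to 1 + 1$ correspond to clopen subsets, and so form a countably infinite set. In $[\A, \Cat]$, the maps $1 \to 1 + 1$ correspond to sets of connected components of $\A$, and so form a set which is finite or uncountable. Thus $\C$ has no embedding as in Theorem~\ref{thm:barr}(d).

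\end{document}
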